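\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.4cm]{geometry}
\def\da{\delta\alpha}
\def\dg{\delta\gamma}
\def\df{\delta\phi}
\def\result#1#2{\medskip\noindent{\bf (#1)} {\it #2}\medskip}

\title{On the instability of static k-essence space-times\\
with an arbitrary Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider static, spherically symmetric solutions of general relativity with a
k-essence field whose Lagrangian $F(X,\phi)$ is arbitrary, apart from the condition
$F_X\ne0$. Their radial perturbations obey an equation whose potential is strictly
negative, depends on the metric alone and varies monotonically with the spherical
radius. This allows us to prove instability without knowing the solutions. If the
equation is hyperbolic, all regular asymptotically flat black holes and solitons with
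a non-phantom field are unstable. Every wormhole with $\phi'\ne0$ is unstable,
whatever its asymptotics, and the proper e-folding time at the throat is smaller
than the throat radius. This bound is sharp. If hyperbolicity fails on an interval,
as it does for $F=F_0X^n-2V(\phi)$ with $n\le1/2$, the instability is independent of
boundary conditions. The results include canonical and phantom fields with arbitrary
potentials.
\end{abstract}

\section{Introduction}

Scalar fields are the simplest sources of static objects beyond the vacuum solutions
of general relativity. The no-hair theorems can be evaded by a partly negative
potential, a phantom sign or a nonlinear kinetic term, and many solitons, hairy black
holes and wormholes have been obtained in this way. When tested against small
perturbations, nearly all of them have failed. The tests, however, have been made one
family at a time, often numerically.

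All these sources belong to k-essence \cite{kinf}, with the Lagrangian
\begin{equation}\label{L}
 {\cal L}=\sqrt{-g}\,[R+F(X,\phi)],\qquad X=-\phi_{,\mu}\phi^{,\mu}.
\end{equation}
The signature is $(+\,-\,-\,-)$, and $8\pi G=1$. The field is called normal if
$F_X<0$, as for $F=-X-2V(\phi)$, and phantom if $F_X>0$. A much studied family is
\begin{equation}\label{power}
 F=F_0X^n-2V(\phi).
\end{equation}
Bronnikov, Fabris and Rodrigues found two exact solutions of \eqref{power}, with
$n=1/3$ and $n=1/2$ \cite{bfr16}, and proved them unstable \cite{bfr19}. They argued
that $n<1/2$ should lead to instability generically, but left this unproved because
the boundary conditions depend on the solution. For $n>1/2$ the question was later
posed for the Ellis wormhole metric and left open, except at $n=1$ \cite{bbcf}.

More is known for a linear kinetic term. Instability has been established for the
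massless solutions \cite{ggs,bfz}, for particular hairy black holes and solitons
\cite{tmn,ns,ad}, and for particular wormholes and black universes with potentials
\cite{bkz,cps}. Master equations that include a changing throat radius are available
for any potential \cite{cps,bik,bi}, but their spectra have been found only for
chosen backgrounds. We know of no theorem giving a growing mode of these black holes
or wormholes for an arbitrary potential, even when $n=1$.

Our aim is to prove such theorems for an arbitrary function $F(X,\phi)$. The outcome
depends on the behavior of the spherical radius $r$ and on the squared radial sound
speed
\begin{equation}\label{c}
 c^2=1+2XF_{XX}/F_X,
\end{equation}
which equals $2n-1$ for \eqref{power}. We obtain four statements, marked (A)--(D)
below. They concern, respectively, solutions with $c^2\le0$ on an interval, solutions
with monotonic $r$, wormholes, and solutions where $r$ has an extremum of either
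kind while $\phi$ need not be monotonic.

Section 2 derives the perturbation equation and settles the case $c^2\le0$. Section 3
deals with $c^2>0$ and gives examples. Section 4 compares the results with earlier
work and lists the cases that are not covered.

\section{Perturbation equations}

We use the Einstein equations in the form adopted in \cite{bfr19},
\[
 G_\mu^\nu=-T_\mu^\nu,\qquad
 T_\mu^\nu=-F_X\phi_{,\mu}\phi^{,\nu}-\tfrac12\delta_\mu^\nu F,
\]
and the metric
\[
 ds^2=e^{2\gamma}dt^2-e^{2\alpha}dx^2-e^{2\beta}d\Omega^2,\qquad r=e^\beta .
\]
Dots and primes denote $\partial_t$ and $\partial_x$. If $\dot\phi=0$, then
$X=e^{-2\alpha}\phi'^2$ and
\[
 \rho\equiv T^t_t=T^\theta_\theta=-F/2,\qquad
 p\equiv-T^x_x=F/2-XF_X,\qquad h\equiv\rho+p=-XF_X .
\]
Omitting terms quadratic in time derivatives, we have
\begin{align}
 &\dot\beta'+(\beta'-\gamma')\dot\beta-\beta'\dot\alpha=0,\label{tx}\\
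 &p=e^{-2\alpha}\beta'(\beta'+2\gamma')-e^{-2\beta}-2e^{-2\gamma}\ddot\beta,\label{xx}\\
 &(r-e^{-2\alpha}rr'^2)'=\rho r^2r',\label{tt}\\
 &p'+h(\gamma'+2\beta')=0.\label{cons}
\end{align}
Where $r'\phi'\ne0$, these are the $tx$, $xx$ and $tt$ Einstein equations and the
scalar equation. The angular equation then follows from the Bianchi identity.

For the static background we choose $e^{2\gamma}=e^{-2\alpha}=A(x)$ and put
$B=A/r^2$. The equality $T^t_t=T^\theta_\theta$ gives $(r^4B')'=-2$. With a suitable
origin of $x$, the background therefore satisfies
\begin{equation}\label{bg}
 B'=-\frac{2x}{r^4},\qquad
 \frac{r''}{r}=-\frac{h}{2A}=\frac12F_X\phi'^2,\qquad
 (r^2AF_X\phi')'=\frac12r^2F_\phi .
\end{equation}

{\it The following assumptions hold throughout.} The solution is smooth in a static
region $I=(x_-,x_+)$, where $A>0$ and $r>0$, and $\phi(x)$ is not constant. The
function $F$ is smooth, with $F_X\ne0$, at all values $(X,\phi)$ taken in $I$.

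Zeros of $\phi'$ are thus allowed if $F$ is smooth at $X=0$. They are simple: if
$\phi'=\phi''=0$ at a point, then $F_\phi=0$ there, and uniqueness for the last
equation in \eqref{bg} makes $\phi$ constant. Hence $r'$ is strictly monotonic, and
$r$ has at most one extremum. It is a minimum (a throat) for a phantom field and a
maximum (an equator) for a normal one.

Let us first perturb the solution where $r'\phi'\ne0$, in the gauge $\df=0$. Put
\[
 b=\delta\beta,\qquad y=\delta r/\sqrt A .
\]
Since $\delta X=-2X\da$, we have $\delta\rho=-h\da$ and $\delta p=-c^2h\da$. We
integrate \eqref{tx} in time and drop the static integration term, which is
irrelevant to growing perturbations:
\begin{equation}\label{da}
 b'=\beta'\da+(\gamma'-\beta')b,\qquad\text{that is,}\qquad \da=\sqrt A\,y'/r' .
\end{equation}
Equations \eqref{cons} and \eqref{xx} give
\begin{align}
 &\dg'=-2b'+(\gamma'+2\beta')\da-\frac{\delta p'+(\gamma'+2\beta')\delta p}{h},\label{dg}\\
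 &\delta p=2A\big[(\beta'+\gamma')b'+\beta'\dg'-\beta'(\beta'+2\gamma')\da\big]
   +\frac{2b}{r^2}-\frac{2\ddot b}{A}.\label{dp}
\end{align}
When \eqref{dg} and then \eqref{da} are inserted in \eqref{dp}, all explicit terms
with $\da$ cancel. By \eqref{bg}, $2A\beta'/h=-r'/r''$ and
$A(\gamma'-\beta')=-x/r^2$, so that
\[
 \delta p-\frac{r'}{r''}\big[\delta p'+(\gamma'+2\beta')\delta p\big]
 =\frac2A\Big[\Big(B+\frac{x^2}{r^4}\Big)b-\ddot b\Big].
\]
The left-hand side equals
\[
 -\frac{r'^2}{r''r^2\sqrt A}\Big(\frac{r^2\sqrt A\,\delta p}{r'}\Big)',
 \qquad\text{where}\qquad
 \frac{r^2\sqrt A\,\delta p}{r'}=2c^2A^2\frac{rr''}{r'^2}\,y' .
\]
As $b=\sqrt A\,y/r$, we arrive at the master equation
\begin{equation}\label{master}
 \mu\ddot y=(Py')'+\mu Uy,\qquad
 \mu=\frac{r|r''|}{r'^2},\qquad P=c^2A^2\mu,\qquad U=B+\frac{x^2}{r^4}.
\end{equation}
The Lagrangian enters it only through $c^2$. Everything below rests on two
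properties of $U$, the second of which follows from \eqref{bg}:
\begin{equation}\label{U}
 U>0,\qquad U'=-\frac{4x^2}{r^5}\,r' .
\end{equation}

Conversely, any solution of \eqref{master}, with $\da$ and $\dg$ found from
\eqref{da} and \eqref{dg}, satisfies all the linearized equations. Only \eqref{tt}
has to be checked. By \eqref{da}, $\delta r'=r'\da+\gamma'\delta r$, whence
$\delta(r-e^{-2\alpha}rr'^2)=-r^2p\,\delta r$. The two sides of the linearized
equation \eqref{tt} then differ by $hr^2(\gamma'\delta r+r'\da-\delta r')=0$.

To include zeros of $\phi'$, we use the gauge-invariant quantity
\[
 \Phi=\df-\frac{\phi'}{r'}\,\delta r=-fy,\qquad f=\frac{\sqrt A\,\phi'}{r'} .
\]
With $a=r^2|F_X|/(2A)$ and $W=c^2A^2a$, we have $\mu=af^2$ and $P=Wf^2$. Equation
\eqref{master} becomes
\begin{equation}\label{Phi}
 \ddot\Phi+L\Phi=0,\qquad
 L\Phi=\frac1a\big[-(W\Phi')'+q\Phi\big],\qquad q=\frac{(Wf')'}{f}-aU .
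\end{equation}
The function $q$ is smooth at a zero $x_1$ of $\phi'$ where $r'\ne0$. Indeed, in
terms of $g=\sqrt A\,\phi'$ the static scalar equation is
\[
 \sqrt A\,F_X\big[c^2g'+(\gamma'+2\beta')g\big]=\tfrac12F_\phi-XF_{X\phi}.
\]
At $x_1$ we have $c^2=1$ and $r''=0$, and every smooth function of $(X,\phi)$ has a
zero $x$-derivative. Differentiation thus gives $g''+2(\gamma'+\beta')g'=0$ at
$x_1$. This is the same as $(Wf')'=0$, which cancels the simple zero of $f$.

Near $x_1$ we pass to the gauge $\delta r=0$. There $\df=\Phi$, the $tx$ equation
gives $\da=-rF_X\phi'\Phi/(2r')$, and the $xx$ equation gives $\dg'$. All these
quantities are smooth, and the field equations hold at $x_1$ by continuity. On an
overlap the two gauges differ by a smooth gauge vector, so they can be joined by
cutting this vector off.

We call a solution unstable if it has a smooth, exponentially growing perturbation
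with $\Phi\not\equiv0$ and with $\int a|\Phi|^2dx=\int\mu|y|^2dx$ convergent at both
ends of $I$. This is the usual square integrability of the Schr\"odinger wave
function. For modes proportional to $e^{\kappa t}$ we write $s=\kappa^2=-\omega^2$.
If $r'\ne0$ in $I$, the operator $L$ is real and symmetric on $C_0^\infty(I)$ in
$L^2(I,a\,dx)$. A choice of boundary conditions then means a choice of its
self-adjoint extension.

The non-hyperbolic case can be settled at once. If $c^2\le0$ on an interval, there is
a compact interval $J$ on which $r'\phi'\ne0$ and either $c^2\equiv0$ or $c^2<0$. If
$c^2\equiv0$, Eq.~\eqref{master} is solved by
\begin{equation}\label{c0}
 y=y_0(x)\exp\big(t\sqrt{U(x)}\big)
\end{equation}
for any smooth $y_0$ supported inside $J$. This perturbation grows because $U>0$,
and it vanishes outside $J$.

If $c^2<0$, Eq.~\eqref{master} is elliptic in the strip $[0,t_1)\times J$. For a
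second-order elliptic equation with smooth real coefficients, a solution that
vanishes on an open subset of a connected domain vanishes identically \cite{aron}.
Extending a solution by zero to $t<0$, we see that zero Cauchy data on any
subinterval of $J$ force $y=0$ in the whole strip. This has two consequences. First,
nonzero initial data supported inside $J$ have no smooth evolution for any $t_1>0$.
Second, take any $\kappa>0$ and any solution $e^{\kappa t}y_\kappa(x)$ of
\eqref{master} on $J$. Every perturbation with the same initial data on $J$ coincides
with it there for as long as it exists, whatever happens outside $J$. Finally, the
functions $y=y_0(x)\sin jx$ have Rayleigh quotients tending to $-\infty$ as
$j\to\infty$. We have thus proved:

\result{A}{Let $c^2\le0$ on some interval. Then, independently of the boundary
conditions, either the solution has the growing perturbations \eqref{c0}, or its
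linearized Cauchy problem is ill posed, with arbitrarily large growth rates. In the
second case, if $r'\ne0$ in $I$, the spectrum of $\omega^2$ is unbounded below for
every self-adjoint boundary condition. This applies to all solutions of
\eqref{power} with $n\le1/2$ and any $V(\phi)$.}

\section{Three classes of solutions and their instability}

From now on $c^2>0$ in $I$.

\subsection{Class 1: monotonic radius}

Let $r'\ne0$ in $I$, while $\phi'$ may change sign. Suppose that
\begin{equation}\label{end}
 \int\frac{dx}{P}\quad\text{diverges in every neighborhood of each end of } I.
\end{equation}
Since $P=r^2A|h|c^2/(2r'^2)$, this holds at each of the following ends, which we call
regular:
\begin{itemize}\itemsep0pt
\item a center $x_c$, where $r\to0$, $A$ has a finite positive limit, $Ar'^2\to1$ and
 $hc^2$ is bounded; here $P=O((x-x_c)^2)$;
\item a horizon $x_h$, where $A=O(|x-x_h|)$, $r$ and $r'$ have finite nonzero limits
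 and $hc^2$ is bounded; here $P=O(|x-x_h|)$;
\item a flat infinity, where $A\to1$, $|r'|\to1$ and $hc^2=O(1/r)$; here $P=O(|x|)$;
\item an anti-de Sitter infinity, where $A=O(r^2)$, $|r'|\to1$ and $hc^2=O(r^{-3})$;
 here $P=O(|x|)$.
\end{itemize}
For a real $\chi\in C_0^\infty(I)$, the function $\Phi=-f\chi$ also belongs to
$C_0^\infty(I)$, and
\begin{equation}\label{trial}
 (\Phi,L\Phi)=\int P\chi'^2dx-\int\mu U\chi^2dx,\qquad
 (\Phi,\Phi)=\int\mu\chi^2dx .
\end{equation}
Put $\chi=1$ on an arbitrary compact interval $[x_1,x_2]$. On its right, let $\chi$
fall to zero at some $x_3<x_+$ according to
\[
 \chi'=-\frac{1}{Z(P+\varepsilon)},\qquad
 Z=\int_{x_2}^{x_3}\frac{dx}{P+\varepsilon}.
\]
This part contributes at most $1/Z$ to $\int P\chi'^2dx$. By \eqref{end},
$Z\to\infty$ as $\varepsilon\to0$ and $x_3\to x_+$. We do the same on the left and
smooth out the corners. The first integral in \eqref{trial} can thus be made
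arbitrarily small, while the second is at least $\int_{x_1}^{x_2}\mu U\,dx>0$.

So $(\Phi,L\Phi)<0$, and every self-adjoint extension of $L$ has negative spectrum.
Choose $\Phi_0\ne0$ in the spectral subspace of a compact negative interval. Then
$\exp(t\sqrt{-L})\Phi_0$ is a smooth solution that obeys the boundary conditions and
grows exponentially. If the negative spectrum is discrete, it can be taken to be a
normal mode.

The same argument estimates the largest growth rate $\kappa_{\max}$. Letting
$[x_1,x_2]$ exhaust $I$, we get
\[
 \kappa_{\max}^2\ge\int\mu U\,dx\Big/\int\mu\,dx\qquad\text{if }\int\mu\,dx<\infty .
\]
If $\phi'\ne0$ in $I$, all test functions have the form $-f\chi$. Then
$\kappa_{\max}^2\le\sup U$ for the Friedrichs extension, which is the only one when
the ends are a simple horizon, with $c$ bounded, and a flat infinity of the same
kind. Outside a black hole with $r'>0$, the function $U$ decreases from
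$U(x_h)=A'(x_h)^2/4$, so $\kappa_{\max}$ does not exceed the surface gravity.

For a normal field $r''\le0$, so that an infinity with $r'\to1$ implies $r'\ge1$
everywhere. We conclude:

\result{B}{Every solution with $c^2>0$, $r'\ne0$ and the property \eqref{end} is
unstable under any self-adjoint boundary conditions. In particular, all black holes
and solitons with a normal k-essence field, $c^2>0$, a regular horizon or center, and
a regular flat or anti-de Sitter infinity are unstable.}

\subsection{Class 2: wormhole throats}

Let $r'(x_0)=0$ and $\phi'(x_0)\ne0$, so that $r''(x_0)\ne0$. For use in the next
subsection we first allow either sign $\sigma={\rm sign}\,F_X$. Let $J$ be a small
closed neighborhood of $x_0$ in which $\phi'\ne0$.

The weight $\mu=-\sigma r(1/r')'$ has a double pole at $x_0$. Perturbations that
change $r(x_0)$ therefore have a divergent norm, although they can be perfectly
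regular. We replace the divergent integral by its finite part. For a function $u$
supported in $J$, define
\begin{equation}\label{fp}
 \langle u\rangle=\sigma\int\frac{(ru)'}{r'}\,dx .
\end{equation}
If $u=O(|x-x_0|^{3/2})$, integration by parts gives $\langle u\rangle=\int\mu u\,dx$.
For a general $u$, we split off a part supported in $J$ by a cutoff equal to 1 near
$x_0$, and integrate the rest with the weight $\mu$. The result is independent of the
cutoff.

We admit functions $y$ with $y'/r'\in L^2(J)$, which is equivalent to
$\int_JP|y'|^2dx<\infty$. For them we introduce the Hermitian forms
\begin{equation}\label{forms}
 K(y,z)=\langle y\bar z\rangle,\qquad
 E_s(y,z)=\int Py'\bar z'dx+\langle(s-U)y\bar z\rangle
\end{equation}
(the second is Hermitian for real $s$), and write $K[y]=K(y,y)$, $E_s[y]=E_s(y,y)$.
By \eqref{U}, $U'/r'$ is smooth. Hence the contributions of $J$ to both forms are
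bounded in terms of the $L^2(J)$ norms of $y$, $z$, $y'/r'$ and $z'/r'$. We need
three facts.

(a) {\it $K[y]\ge0$ if $y(x_0)=0$.} The Schwarz inequality gives
$y=o(|x-x_0|^{3/2})$, so $K[y]$ is the ordinary integral $\int\mu|y|^2dx$.

(b) {\it There is a smooth $\chi$ with arbitrarily small support, equal to 1 near
$x_0$, such that $K[\chi]<0$.} Let $\chi=1$ for $|x-x_0|<\varepsilon$, and let it
fall monotonically to zero at $|x-x_0|=2\varepsilon$. Since $\sigma r'$ has the sign
of $x-x_0$,
\[
 K[\chi]=\sigma\int\chi^2dx+\int\frac{r}{\sigma r'}\,(\chi^2)'dx
 \le4\varepsilon-\frac{C}{\varepsilon},\qquad C>0 .
\]

(c) {\it If $E_s(y,z)=0$ for all admissible $z$ supported in $J$, then
$e^{\kappa t}y$, with $\kappa^2=s$, defines a perturbation that is smooth at $x_0$.
If it vanishes on one side of $x_0$, it vanishes on the other.} To prove this, take
$z$ real and put
\[
 v=y'/r',\qquad \zeta=z'/r',\qquad G=s-U,\qquad G_1=(rG)'/r'=G+4x^2/r^4 .
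\]
By \eqref{fp}, the condition reads
\[
 \int\big[(c^2A^2rr''v+rGy)\zeta+(G_1y+rGv)z\big]dx=0 .
\]
If $Y$ is a primitive of $G_1y+rGv$, the last term contributes $-\int Yr'\zeta\,dx$.
The only restriction on $\zeta\in L^2(J)$ is $\int r'\zeta\,dx=0$. So, with a
suitable constant in $Y$,
\begin{equation}\label{reg}
 y'=r'v,\qquad Y'=G_1y+rGv,\qquad v=\frac{r'Y-rGy}{c^2A^2rr''}.
\end{equation}
This is a linear system for $(y,Y)$ with smooth coefficients. Thus $y$ and $v$ are
smooth, and so are $\delta r=\sqrt A\,y$, $\da=\sqrt A\,v$ and $\dg'$ given by
\eqref{dg}. The field equations hold at $x_0$ by continuity. If $y=0$ on one side,
then $Y=0$ there as well, and uniqueness for \eqref{reg} completes the proof.

Now let $x_0$ be a throat, and let $\phi'\ne0$ in the whole of $I$. Nothing is assumed
about the ends. By \eqref{U}, the function $U$ has its maximum $U_0=U(x_0)$ at the
throat and strictly decreases on both sides. Since $U_0-U=O((x-x_0)^2)$, no finite
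part is needed at $s=U_0$:
\begin{equation}\label{norm}
 \|y\|^2\equiv E_{U_0}[y]=\int\big[P|y'|^2+\mu(U_0-U)|y|^2\big]dx>0 .
\end{equation}
Let $H$ be the Hilbert space obtained by completing the compactly supported
admissible functions in this norm. This choice corresponds to Dirichlet conditions
at the ends. Any larger closed space of functions with finite norm \eqref{norm} may
be used instead.

The form $K$ is bounded on $H$. Outside a neighborhood of $x_0$, this is because
$U_0-U$ is bounded below by a positive constant. On $J$, the norm \eqref{norm}
controls the $L^2$ norm of $y'/r'$ and, by the Poincar\'e inequality, that of $y$.
There is therefore a bounded self-adjoint operator $T$ on $H$ such that
\[
 E_{U_0}(Ty,z)=K(y,z)\qquad\text{for all }y,z\in H .
\]
By (b), its negative spectral subspace is nontrivial. By (a), this subspace meets the
hyperplane $y(x_0)=0$ only at zero, so it is one-dimensional. Hence $T$ has exactly
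one negative eigenvalue $\lambda$, and its eigenfunction has $y(x_0)\ne0$.

Since $E_s=E_{U_0}+(s-U_0)K$, the equation $Ty=\lambda y$ is equivalent to
$E_s(y,\cdot)=0$ with $s=U_0-1/\lambda>U_0$. By (c), we have found a smooth growing
mode, which is square integrable at both ends. The minimum principle for $\lambda$
gives its growth rate:
\begin{equation}\label{kappa}
 \kappa^2=U_0+\min_{y\in H,\ K[y]<0}\frac{\|y\|^2}{-K[y]}\ >\ U_0 .
\end{equation}
Every other mode in $H$ is an eigenfunction of $T$ with a positive eigenvalue, so
its $s$ is real and smaller than $U_0$. At the throat $x_0/r_0^2=-A'/2$, where
$r_0=r(x_0)$. Thus $U_0/A(x_0)=r_0^{-2}+w_0^2$, where $w_0=|A'|/(2\sqrt A)$ is the
acceleration of a static observer there. We conclude:

\result{C}{Every solution with $c^2>0$, $\phi'\ne0$ and a throat in its static region
is unstable, whatever its ends. There is exactly one mode with $\kappa^2>U_0$. It
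changes the throat radius, and its e-folding time, measured at the throat, obeys}
\begin{equation}\label{tau}
 \tau=\frac{\sqrt{A(x_0)}}{\kappa}<\frac{r_0}{\sqrt{1+r_0^2w_0^2}}\le r_0 .
\end{equation}

If $F=F(X)$, then $r^2AF_X\phi'$ is a nonzero constant, and the condition
$\phi'\ne0$ holds automatically.

\subsection{Class 3: equators and non-monotonic fields}

Let $r$ have an extremum of either kind at $x_0$, with $\phi'(x_0)\ne0$. Elsewhere
$\phi'$ may vanish. The positivity \eqref{norm} is no longer available, and we
replace it with two conditions at the ends:
\begin{itemize}\itemsep0pt
\item[(i)] $L$ is bounded below on test functions supported near either end;
\item[(ii)] at one end at least, no nonzero solution of $L\Phi=\omega^2\Phi$ with
 $\omega^2\ge0$ is square integrable.
\end{itemize}
Away from $x_0$ we now describe perturbations by $\Phi$, so that the forms
\eqref{forms} become $K=(\Phi,\Phi)$ and $E_s=(\Phi,(L+s)\Phi)$.

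Take a smooth finite partition $\sum\theta_j^2=1$. Let $\theta_1$ be supported in $J$
and equal to 1 near $x_0$. Let two further functions be supported near the ends, and
let the others have compact supports. For $\Phi\in C_0^\infty(I\setminus\{x_0\})$,
\[
 E_s[\Phi]=\sum_jE_s[\theta_j\Phi]-\int W\sum_j\theta_j'^2\,|\Phi|^2dx .
\]
The last term is bounded by a multiple of $K[\Phi]$. We use (i) at the ends, the
boundedness of $U$ on $J$, and that of $q/a$ on the remaining compact set. For all
$s$ above some $s_1$ this gives
\begin{equation}\label{coer}
 E_s[\Phi]\ge K[\Phi]+\int P\,|(\theta_1y)'|^2dx .
\end{equation}
Let $H_0$ be the completion in any of these equivalent norms. By \eqref{coer}, its
elements are admissible and have $y(x_0)=0$. Conversely, every admissible $y$
supported in $J$ with $y(x_0)=0$ lies in $H_0$. Indeed, cutting it off at a distance
$\varepsilon$ from $x_0$ changes it by $o(1)$ in norm, since $y=o(|x-x_0|^{3/2})$.

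Take $\chi$ from (b), supported where $\theta_1=1$, and put
$H=H_0\oplus\mathbb C\chi$. Both forms are bounded on $H$ by \eqref{coer}. Choose
$s_0>s_1$ so large that $E_{s_0}[\chi]<0$. Subtracting from $\chi$ its
$E_{s_0}$-projection onto $H_0$, we split $H$ into the Hilbert space $H_0$ and an
orthogonal negative line. So $(H,E_{s_0})$ is a Pontryagin space with one negative
square. The relation $E_{s_0}(Ty,z)=K(y,z)$ defines a bounded self-adjoint operator
$T$ in it.

By Pontryagin's theorem \cite{pont}, a bounded self-adjoint operator in such a space
has an eigenvector of nonpositive square. Its eigenvalue $\lambda$, possibly complex,
is nonzero, because $K(y,\cdot)=0$ implies $y=0$. Thus $E_s(y,\cdot)=0$ for
$s=s_0-1/\lambda$. By (c), $y$ is a smooth mode that does not vanish identically near
either end, and it is square integrable at both. By (ii), $-s$ cannot lie in
$[0,\infty)$. Hence $\kappa=\sqrt s$ can be chosen with ${\rm Re}\,\kappa>0$.

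Let us verify (i) and (ii) for {\it smooth} horizons and centers. By this we mean that
$A$, $r$ and $\phi$ are smooth in $x$ up to the end, and that $F$ is smooth, with
$F_X\ne0$, at the limiting values $X=0$ and $\phi=\phi_e$. Let $\xi$ be the distance
in $x$ from the end.

At a horizon $A'\ne0$. Otherwise \eqref{bg} would give $x_h=0$ and $B<0$ on both
sides. Also $r'\ne0$, since $r'$ is strictly monotonic and vanishes at $x_0$. Next,
$F_\phi(0,\phi_e)\ne0$ at either kind of end. Otherwise, integrating the scalar
equation from the end, we would have $M\le C\xi M$ for the maximum $M$ of $|\phi'|$
within a distance $\xi$, and $\phi$ would be constant. It follows that $\phi'\ne0$ at
a horizon, while $\phi'$ has a simple zero at a center.

At a horizon, therefore, $\mu$ has a positive limit and $U$ is bounded, which gives
(i). The Frobenius exponents of \eqref{master} are $-\frac12\pm i\omega/|A'|$, which
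gives (ii). At a center, $\mu\sim\xi^4$, $P\simeq A^2\mu$ and $U\simeq2A^2/\xi^2$.
Here (i) follows from Hardy's inequality
$\int\xi^4|y'|^2d\xi\ge\frac94\int\xi^2|y|^2d\xi$.

Finally, suppose that $x_0$ is an equator. Then $I$ is bounded, since $r$ is concave
and positive. Its ends cannot both be centers: $B$ would tend to $+\infty$ at both,
whereas by \eqref{bg} it has no minimum (a known restriction \cite{kb01}). We conclude:

\result{D}{Every solution with $c^2>0$, an extremum of $r$ at which $\phi'\ne0$, and
the properties (i) and (ii) has a mode with ${\rm Re}\,\kappa>0$. In particular, this
holds for every solution with $c^2>0$ and such an equator whose ends are smooth
centers or horizons.}

\subsection{Special solutions}

The two solutions of \cite{bfr16} fall under (A). For $n=1/3$ the radius is
monotonic and $c^2=-1/3$, so the spectrum is unbounded below for all self-adjoint
boundary conditions. For $n=1/2$, instability was shown in \cite{bfr19} whenever a
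certain background function is positive somewhere. That function is $U$, and it is
positive for every solution and every potential.

The Ellis metric, $A=1$ and $r^2=x^2+r_0^2$, solves the theory \eqref{power} for any
$n>0$ with a suitable potential and $\phi'\ne0$ \cite{bbcf}. Statement (C) proves its
instability for all $n>1/2$. In the units $r_0=1$,
\[
 \mu=\frac1{x^2},\qquad U_0=1,\qquad \mu(U_0-U)=\frac{x^2}{(1+x^2)^2}\le x^2 .
\]
For $y=(1+k|x|)e^{-k|x|}$ we find
\[
 K[y]=\int\frac{(y^2)'}{x}\,dx=-3k,\qquad \|y\|^2\le c^2k^3+\frac{7}{2k^3}.
\]
With $k=c^{-1/3}$, Eq.~\eqref{kappa} yields
\begin{equation}\label{ellis}
 1<\kappa^2r_0^2\le1+\tfrac32(2n-1)^{2/3}.
\end{equation}
Thus $\tau/r_0\to1$ as $n\to1/2$, and the bound $\tau<r_0$ cannot be improved. At
$n=1$, the value $\kappa r_0\approx1.182$ computed in \cite{bik} lies within
\eqref{ellis}.

The wormholes and black universes of \cite{bkz} have $c=1$ and $\phi'\ne0$. Statement
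(C) applies if the minimum of $r$ is in the static region, and (B) applies if it is
behind the horizon. This proves, for all parameter values, the radial instabilities
found there numerically. The one remaining family, with $r'=0$ on the horizon, is
exactly the family found there to be stable.

\section{Conclusion}

The instability of static, spherically symmetric k-essence configurations is not a
feature of particular exact solutions. It follows from the sign and the monotonicity
of one function of the metric, $U=B+x^2/r^4$. Statement (A) proves the expectation of
\cite{bfr19} for $n<1/2$ in a form independent of boundary conditions. Statements
(B)--(D) cover the hyperbolic regime, with an arbitrary kinetic term and potential.
The bound \eqref{tau} also shows that no choice of $F$ can make a wormhole with
$c^2>0$ and $\phi'\ne0$ long-lived on the scale of its throat.

Several ingredients come from earlier work. The gauge $\df=0$ was used for wormholes
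in \cite{cps,bik,bi}, and the regularity of perturbations at a throat was studied in
\cite{bfz,bik,bi}. For $c=1$, the substitution $\Psi=\sqrt B\,y$ turns \eqref{master}
into the equation of Bronnikov and Ibadov \cite{bi}, whose potential has poles and no
evident sign. That $c^2<0$ signals a gradient instability is well known; see, e.g.,
\cite{apl}. The trial function $y=1$ is the self-gravitating counterpart of the
classical flat-space choice $\df\propto\phi'$, and (B) may be viewed as a spectral
version of Derrick's theorem \cite{derrick} that includes black holes. A scaling
argument for localized configurations in curved space-time was given in \cite{cr}.
Indefinite products for potentials with $2/z^2$ poles are known in soliton theory
\cite{gn}. For symmetric fluid wormholes, the limit $\tau\to r_0$ at vanishing sound
speed was noticed in \cite{yous}. The new elements here are the form \eqref{master}
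with the properties \eqref{U}, and the general theorems deduced from it.

Some restrictions appear to be essential. Numerical studies report radial stability
when $r'=0$ on the horizon \cite{bkz}, when $F_X$ changes sign \cite{bi}, and for
some naked singularities \cite{tzt}. Our arguments leave undecided the following
cases:
\begin{itemize}\itemsep0pt
\item $r$ is monotonic, but \eqref{end} fails;
\item $\phi'$ vanishes exactly at the extremum of $r$;
\item there is an equator, or a throat together with a zero of $\phi'$, and (i) or
 (ii) fails;
\item $c^2$ is nonnegative and has zeros that fill no interval.
\end{itemize}
We have also not considered additional matter, time-dependent scalar backgrounds, or
the nonlinear outcome of the instability.

\end{document}
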